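# A Short Proof of the Durisi–Morgenshtern–Bölcskei Lower Bound on Noncoherent Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durisi, Morgenshtern, and Bölcskei showed that the noncoherent capacity of an underspread Rayleigh-fading channel stays close to the AWGN capacity over a wide range of SNR values, whether or not the scattering function has compact support. Their conclusion rests on a capacity lower bound derived by splitting the noise and applying a Szegő theorem for block-Toeplitz matrices. We give a short, elementary proof of this bound that needs neither tool. The receiver is handed a small number of Fourier coefficients of the channel, and a rank argument bounds their cost. The proof yields a stronger bound, with one penalty term fewer and no parameter to optimize.

## I. Introduction and Summary of Results

When neither end of a link knows the fading realization, capacity at high signal-to-noise ratio (SNR) can depend on features of the channel law that no measurement could reveal. For stationary Gaussian flat fading, for example, it grows logarithmically in SNR if the fading spectrum vanishes on a set of positive measure, but only double-logarithmically if the fading is regular [3].

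Durisi, Morgenshtern, and Bölcskei [1], [2] asked at what SNR such features begin to matter. They studied wide-sense stationary uncorrelated-scattering (WSSUS) channels [4] whose scattering function has at most a fraction $\epsilon$ of its volume outside a small rectangle. The main theorem of [1] is a capacity lower bound that holds uniformly over this class.

The proof is outlined in [1], with the details deferred to the journal version [2]. It reveals all diagonal channel gains to the receiver, invokes a worst-case-noise lemma [5], and subtracts the cost of learning the gains. To bound that cost, it splits the noise between two auxiliary channels. One is analyzed through an extension of Szegő's theorem [6], the other through the Hadamard and Jensen inequalities. A simple bound for highly underspread channels appears in [7], but it concerns a block-fading model with a diagonal input-output (I/O) relation.

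In this paper, we prove the theorem of [1] in full by *revealing less*. The receiver gets only the low-Doppler Fourier coefficients of the gains produced by scatterers inside the rectangle. If there are $d$ such coefficients, then, for a fixed input, they can move the output only within a $d$-dimensional subspace. This is true however strongly they are correlated with the interference. Their cost is therefore at most the capacity of $d$ Gaussian channels, and neither noise splitting nor eigenvalue asymptotics are needed.

The individual tools are known. The chain-rule inequality (10), also used in [1], goes back at least to [8] and was applied to stationary flat fading in [9]. Bounding a conditional entropy by a linear estimation error is Médard's technique [10], and truncated Fourier expansions of time-varying channels are standard [11]. The closest argument we know is Caire's [12, Lemmas 3 and 4]. It combines the chain rule with a rate conditioned on channel coefficients, in a block-fading model where finitely many coefficients stay constant over each block. What we add is the choice of side information and the rank argument that make this approach work for the full WSSUS channel matrix.

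*Notation.* Boldface letters denote vectors and matrices, $\mathbb E$ is expectation, $\mathsf h$ is differential entropy, and $\|\cdot\|_F$ is the Frobenius norm. The inner product on $L^2(\mathbb R)$ is $\langle\cdot,\cdot\rangle$. JPG stands for jointly proper Gaussian. Logarithms are natural.

## II. System Model

### A. The Continuous-Time Channel

The model is that of [1]. An input of bandwidth $W$ and average power at most $P$ produces the output

$$y(t)=(\mathbb Hx)(t)+w(t),\qquad (\mathbb Hx)(t)=\int h_{\mathbb H}(t,\tau)\,x(t-\tau)\,d\tau .$$

Here $w(t)$ is unit-variance proper white Gaussian noise, and the SNR is $\rho=P/W$. The impulse response is zero-mean JPG, with

$$\mathbb E[h_{\mathbb H}(t,\tau)h_{\mathbb H}^*(t',\tau')]=\delta(\tau-\tau')\int C_{\mathbb H}(\nu,\tau)e^{j2\pi\nu(t-t')}d\nu .$$

The scattering function $C_{\mathbb H}\ge0$ has unit volume. Define the unitary operator $(U_{\nu,\tau}f)(t)=f(t-\tau)e^{j2\pi\nu t}$. Integrating the preceding relation against test functions shows that the variables $\langle\mathbb Hf,\phi\rangle$ are zero-mean JPG with

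$$\mathbb E\big[\langle\mathbb Hf,\phi\rangle\langle\mathbb Hf',\phi'\rangle^*\big]=\iint C_{\mathbb H}(\nu,\tau)\,\langle U_{\nu,\tau}f,\phi\rangle\langle U_{\nu,\tau}f',\phi'\rangle^*\,d\tau\,d\nu. \tag{1}$$

### B. Underspread Channels

**Definition 1** ([1]). Let $\tau_0,\nu_0>0$, $\epsilon\in[0,1]$, and $\mathcal D=[-\nu_0,\nu_0]\times[-\tau_0,\tau_0]$. The class $\mathcal H(\tau_0,\nu_0,\epsilon)$ consists of the channels above for which $\iint_{\mathcal D}C_{\mathbb H}\ge1-\epsilon$.

Such channels are called underspread when $\Delta_{\mathbb H}=4\tau_0\nu_0$ and $\epsilon$ are both small. The proof below does not assume that they are.

## III. A Lower Bound on Capacity

### A. The Discretized Input-Output Relation

Let $(g,T,F)$ be an orthonormal Weyl–Heisenberg (WH) set, meaning that the functions

$$g_{k,n}(t)=g(t-kT)e^{j2\pi nFt},\qquad k,n\in\mathbb Z,$$

are orthonormal. In [1], the pulse is also required to be bandlimited and to decay in time, so that the discretized channel describes an admissible scheme for the continuous-time one. Our proof uses only orthonormality.

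Symbols are sent and received on the slots $i=(k,n)$ with $0\le k<K$ and $0\le n<N=W/F$. There are $J=KN$ slots, and the I/O relation is

$$\mathbf y=\mathbf H\mathbf x+\mathbf w,\qquad H_{ii'}=\langle\mathbb Hg_{i'},g_i\rangle,\qquad \mathbf w\sim\mathcal{CN}(\mathbf 0,\mathbf I_J). \tag{2}$$

The input, the channel, and the noise are independent. The diagonal of $\mathbf H$ holds the gains, and the other entries describe intersymbol and intercarrier interference.

### B. Definition of Capacity

As in [1], the capacity of (2) is

$$C(\rho)=\lim_{K\to\infty}\frac1{KT}\sup I(\mathbf x;\mathbf y),$$

where the supremum is over input laws with $\mathbb E\|\mathbf x\|^2\le KTP$. Our bound holds for the limit inferior, so the existence of the limit plays no role.

### C. The Capacity Lower Bound

The pulse enters through its ambiguity function $A_g(\nu,\tau)=\int g(t)g^*(t-\tau)e^{-j2\pi\nu t}dt$ and the two quantities

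$$m_g=\min_{(\nu,\tau)\in\mathcal D}|A_g(\nu,\tau)|^2,\qquad M_g=\max_{(\nu,\tau)\in\mathcal D}\sum_{(k,n)\in\mathbb Z^2\setminus\{(0,0)\}}|A_g(\nu-nF,\tau-kT)|^2 .$$

We abbreviate

$$s=TF\rho,\qquad a=(1-\epsilon)m_g,\qquad b=M_g+\epsilon,\qquad\widetilde\Delta=2\nu_0T,$$

and let $h\sim\mathcal{CN}(0,1)$.

**Theorem 2.** *Let $(g,T,F)$ be an orthonormal WH set with $\widetilde\Delta<1$. For every channel in $\mathcal H(\tau_0,\nu_0,\epsilon)$ and every $\rho>0$, we have $C(\rho)\ge L^\star\ge L$, where*

$$L^\star=\frac W{TF}\left\{\mathbb E\log(1+sa|h|^2)-\widetilde\Delta\log\Big(1+\frac s{\widetilde\Delta}\Big)-\log(1+sb)\right\} \tag{3}$$

*and*

$$\begin{aligned}L=\frac W{TF}\bigg\{&\mathbb E\log\Big(1+\frac{sa|h|^2}{1+sb}\Big)-\inf_{0<\alpha<1}\bigg[\widetilde\Delta\log\Big(1+\frac s{\alpha\widetilde\Delta}\Big)\\&+(1-\widetilde\Delta)\log\Big(1+\frac{s\epsilon}{\alpha(1-\widetilde\Delta)}\Big)+\log\Big(1+\frac{sb}{1-\alpha}\Big)\bigg]\bigg\}.\end{aligned} \tag{4}$$

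The inequality $C(\rho)\ge L$ is the main theorem of [1].

*Proof.* That $L^\star\ge L$ is seen term by term. The expectation in (3) is at least that in (4). For every $\alpha$, the two terms subtracted in (3) are at most the first and third terms in the square bracket, and the second term in the bracket is nonnegative. It remains to prove $C(\rho)\ge L^\star$.

**a) Channel statistics.** The substitution $t\mapsto t+kT$ gives

$$\langle U_{\nu,\tau}g_{l,m},g_{k,n}\rangle=e^{j2\pi[(\nu+(m-n)F)kT-mF\tau]}\,A_g^*\big(\nu+(m-n)F,\ \tau+(l-k)T\big). \tag{5}$$

Fix a slot $i$ and consider $\sum_{i'}|\langle U_{\nu,\tau}g_{i'},g_i\rangle|^2$. By Bessel's inequality, this sum is at most $1$ for all $(\nu,\tau)$. By (5), it is at most $|A_g(\nu,\tau)|^2+M_g$ on $\mathcal D$. Set $\sigma^2=\iint_{\mathcal D}C_{\mathbb H}|A_g|^2$. Integrating against $C_{\mathbb H}$, and using (1) and Definition 1, we obtain

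$$a\le\sigma^2\le1,\qquad\sum_{i'}\mathbb E|H_{ii'}|^2\le\min\{1,\ \sigma^2+b\}. \tag{6}$$

**b) The side information.** The covariance (1) is linear in $C_{\mathbb H}$. Without changing the law of $\mathbf H$, we may therefore write $\mathbf H=\mathbf H^\circ+\mathbf H'$, where the summands are independent zero-mean JPG matrices with scattering functions $C_{\mathbb H}1_{\mathcal D}$ and $C_{\mathbb H}1_{\mathcal D^c}$.

The diagonal entries $h^\circ_{k,n}$ of $\mathbf H^\circ$ have variance $\sigma^2$. Take their unitary discrete Fourier transform in time:

$$c_{\ell,n}=\frac1{\sqrt K}\sum_{k=0}^{K-1}h^\circ_{k,n}e^{-j2\pi k\ell/K},\qquad-K/2<\ell\le K/2 .$$

Put $\eta=K^{-1/3}$, and let $\mathbf u\in\mathbb C^d$ collect the coefficients $c_{\ell,n}$ with $|\ell|/K\le\widetilde\Delta/2+\eta$. Since $\widetilde\Delta<1$,

$$d/J\to\widetilde\Delta\qquad\text{as }K\to\infty. \tag{7}$$

On $\mathcal D$ we have $|\nu T|\le\widetilde\Delta/2$. For an omitted index $\ell$, the number $\theta=\nu T-\ell/K$ thus has distance at least $\eta$ from the integers, so that

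$$\Big|\sum_{k=0}^{K-1}e^{j2\pi k\theta}\Big|\le\frac1{|\sin\pi\theta|}\le\frac1{2\eta}.$$

By (1) and (5), each omitted coefficient satisfies

$$\mathbb E|c_{\ell,n}|^2=\frac1K\iint_{\mathcal D}C_{\mathbb H}|A_g|^2\,\Big|\sum_{k=0}^{K-1}e^{j2\pi k\theta}\Big|^2d\tau\,d\nu\le\frac1{4K\eta^2}=\frac\eta4 .$$

Let $\hat h_i=\mathbb E[H_{ii}\mid\mathbf u]=\mathbb E[h_i^\circ\mid\mathbf u]$ and $e_i=\mathbb E|h_i^\circ-\hat h_i|^2$. By joint Gaussianity and the orthogonality principle,

$$\hat h_i\sim\mathcal{CN}(0,\sigma^2-e_i). \tag{8}$$

The conditional mean is at least as accurate as the estimate that inverts the transform with the omitted coefficients set to zero. Parseval's identity therefore gives

$$\sum_ie_i\le J\eta/4 . \tag{9}$$

**c) The chain rule.** Take the $x_i$ i.i.d. $\mathcal{CN}(0,s)$, independent of $(\mathbf H^\circ,\mathbf H',\mathbf w)$. This input is admissible, since $Js=KTP$. As $\mathbf x$ and $\mathbf u$ are independent,

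$$I(\mathbf x;\mathbf y)+I(\mathbf x;\mathbf u\mid\mathbf y)=I(\mathbf x;\mathbf y\mid\mathbf u),\qquad I(\mathbf x;\mathbf u\mid\mathbf y)\le I(\mathbf u;\mathbf x,\mathbf y)=I(\mathbf u;\mathbf y\mid\mathbf x).$$

Hence

$$I(\mathbf x;\mathbf y)\ge I(\mathbf x;\mathbf y\mid\mathbf u)-I(\mathbf u;\mathbf y\mid\mathbf x). \tag{10}$$

**d) The cost of the side information.** Because $(\mathbf H,\mathbf u)$ is zero-mean JPG,

$$\widehat{\mathbf H}=\mathbb E[\mathbf H\mid\mathbf u]=\sum_{p=1}^du_p\mathbf B_p$$

for some deterministic matrices $\mathbf B_p$, and $\mathbf H-\widehat{\mathbf H}$ is independent of $(\mathbf u,\mathbf x,\mathbf w)$. Conditioning on this residual cannot decrease the mutual information, so

$$I(\mathbf u;\mathbf y\mid\mathbf x)\le I(\mathbf u;\mathbf y\mid\mathbf x,\mathbf H-\widehat{\mathbf H})=I(\mathbf u;\widehat{\mathbf H}\mathbf x+\mathbf w\mid\mathbf x)=\mathbb E\log\det(\mathbf I_J+\mathbf Q).$$

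Here $\mathbf Q$ is the conditional covariance of $\widehat{\mathbf H}\mathbf x$ given $\mathbf x$; the last equality holds because this vector is conditionally proper Gaussian.

Since $\widehat{\mathbf H}\mathbf x$ lies in the span of $\mathbf B_1\mathbf x,\dots,\mathbf B_d\mathbf x$, the rank of $\mathbf Q$ is at most $d$. Moreover, by (6),

$$\mathbb E\operatorname{tr}\mathbf Q=s\,\mathbb E\|\widehat{\mathbf H}\|_F^2\le s\,\mathbb E\|\mathbf H\|_F^2\le sJ .$$

Applying Jensen's inequality to the $d$ largest eigenvalues of $\mathbf Q$, and then to the expectation, yields

$$I(\mathbf u;\mathbf y\mid\mathbf x)\le d\log(1+sJ/d). \tag{11}$$

**e) The rate with side information.** Define

$$q_i=\sum_{i'}\mathbb E\big[|H_{ii'}|^2\mid\mathbf u\big]-|\hat h_i|^2\ \ge0 .$$

By (6) and (8), $\mathbb Eq_i\le b+e_i$. From (2),

$$\mathbb E[y_ix_i^*\mid\mathbf u]=s\hat h_i,\qquad\mathbb E[|y_i|^2\mid\mathbf u]=1+sq_i+s|\hat h_i|^2 .$$

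Given $\mathbf u$, the best linear estimate of $x_i$ from $y_i$ thus has mean-square error

$$v_i=s-\frac{s^2|\hat h_i|^2}{1+sq_i+s|\hat h_i|^2}=\frac{s(1+sq_i)}{1+sq_i+s|\hat h_i|^2}\le\frac{s(1+sq_i)}{1+s|\hat h_i|^2}.$$

The proper Gaussian law maximizes entropy for a given second moment, so $\mathsf h(x_i\mid y_i,\mathbf u)\le\mathbb E\log(\pi e\,v_i)$. Also $\mathsf h(\mathbf x\mid\mathbf u)=J\log(\pi es)$ and $\mathsf h(\mathbf x\mid\mathbf y,\mathbf u)\le\sum_i\mathsf h(x_i\mid y_i,\mathbf u)$. Consequently,

$$\begin{aligned}I(\mathbf x;\mathbf y\mid\mathbf u)&\ge\sum_i\Big[\mathbb E\log(1+s|\hat h_i|^2)-\mathbb E\log(1+sq_i)\Big]\\&\ge\sum_i\Big[\mathbb E\log\big(1+s(\sigma^2-e_i)|h|^2\big)-\log\big(1+s(b+e_i)\big)\Big]\\&\ge\sum_i\Big[\mathbb E\log(1+sa|h|^2)-\log(1+sb)-2se_i\Big].\end{aligned} \tag{12}$$

The second line uses (8) and Jensen's inequality. The third uses $\sigma^2\ge a$ and the fact that $t\mapsto\mathbb E\log(1+st|h|^2)$ and $t\mapsto\log(1+st)$ have slope between $0$ and $s$ on $t\ge0$.

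**f) The limit.** Combining (9)–(12), we find

$$\frac{I(\mathbf x;\mathbf y)}J\ge\mathbb E\log(1+sa|h|^2)-\log(1+sb)-\frac dJ\log\Big(1+\frac{sJ}d\Big)-\frac s{2K^{1/3}} .$$

Multiply by $J/(KT)=W/(TF)$, let $K\to\infty$, and use (7). This gives $C(\rho)\ge L^\star$. ∎

*Remarks.* The gains and the interference coefficients are in general correlated, so the conditional interference power $q_i$ may depend on $\hat h_i$. As noted in [12], Jensen's inequality cannot then be applied inside the usual signal-to-interference ratio. In (12), the two quantities sit in separate logarithms, and their joint law is irrelevant.

The bound (4) pays for interference twice, once in the rate and once in the cost of learning the channel. In (3) it is paid for once, because (11) depends only on a dimension and on the total received energy.

## IV. Finite-SNR Behavior of the Lower Bound

Since $L^\star\ge L$, the SNR ranges over which [1] finds capacity to be close to $W\log(1+\rho)$ follow from Theorem 2. The form of (3) also makes the loss explicit.

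**Corollary 3.** *Under the assumptions of Theorem 2, if $a>0$, then*

$$\frac{TF}W\,C(\rho)\ge\log(1+s)-\gamma-\log\frac1a-\log(1+sb)-\widetilde\Delta\log\Big(1+\frac s{\widetilde\Delta}\Big),$$

*where $\gamma\approx0.577$ is Euler's constant.*

*Proof.* The function $t\mapsto\log(1+sa\,e^t)$ is convex, and $\mathbb E\log|h|^2=-\gamma$. Jensen's inequality and $ae^{-\gamma}\le1$ give

$$\mathbb E\log(1+sa|h|^2)\ge\log(1+sae^{-\gamma})\ge\log(1+s)+\log a-\gamma .$$

Substitute this into (3). ∎

The four losses are due, in order, to Rayleigh fading, the reduction in useful gain, interference, and learning the channel. Under the grid-matching rule $\nu_0T=\tau_0F$ used in [1], we have $\widetilde\Delta=\sqrt{TF\Delta_{\mathbb H}}$, so the last loss is small for underspread channels. The interference loss stays below $\log2$ as long as $\rho\le1/[TF(M_g+\epsilon)]$. None of the four depends on whether the scattering function has compact support.
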